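# Which Borel groups can be Whitehead?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Borel, and more generally Souslin, abelian groups can be Whitehead groups. The answer depends on an absolute invariant $d(B)\in\omega\cup\{\infty\}$. In ZFC, $B$ is not Whitehead if $d(B)\le1$, and if $d(B)=2$ then $B$ is Whitehead exactly when CH holds. There is no further obstruction: consistently, with continuum $\aleph_2$ or arbitrarily large, all $B$ with $d(B)>2$ are Whitehead at once.

## §0 Introduction

**0.1 Definition.** All groups are abelian.

1) As in [Sh:402], a *code for a Souslin group* consists of $\mathbf\Sigma^1_1$ definitions of a set $B_*\subseteq2^\omega$, an equivalence relation $\sim$ on $B_*$, and a ternary relation inducing a group operation on $B=B_*/{\sim}$. If all three are Borel, $B$ is a *Borel group*. We write $B^M$ for the group which the code defines in a model $M$.

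2) A group $A$ is *Whitehead* if $\operatorname{Ext}(A,\mathbb Z)=0$. It is *$\lambda$-free* if its subgroups of cardinality $<\lambda$ are free.

Marker asked whether Borel Whitehead groups must be free. Shelah [Sh:402] proved that Souslin Whitehead groups are $\aleph_2$-free, which settles the matter under CH. In [Sh:771, §5] he constructed $F_\sigma$ groups which are free exactly when $\mathfrak c=2^{\aleph_0}$ is below a prescribed $\aleph_n$, and derived the consistency of a negative answer.

So when CH fails, one necessary condition and some examples were known. We find a second necessary condition, and prove that the two together are all that ZFC and the failure of CH can give. Let $\mathbb C=2^{<\omega}$ be Cohen forcing.

**0.2 Definition.** 1) For $\bar c=\langle c_i:i<n\rangle$ which is $\mathbb C^n$-generic over $M$, let
$$F(M,\bar c)=\sum_{i<n}B^{M[c_j:\,j\ne i]},\qquad Q(M,\bar c)=B^{M[\bar c]}/F(M,\bar c).$$
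The summands are the *faces*. For $n=0$ the quotient is $B^M$.

2) $B$ has an *$n$-obstruction* if some condition of $\mathbb C^n$ forces that $Q(V,\bar c)$ is not $\aleph_1$-free. Let $d(B)$ be the least such $n$, or $\infty$ if there is none.

Forcing does not change $d(B)$ (see 1.3). Every $n\ge1$ is the value of an explicit Borel group (see 5.2).

**0.3 Theorem.** *Let $B$ be a Souslin group.*

1) *If $d(B)\le1$, then $B$ is not Whitehead.*

2) *If $d(B)=2$ and CH fails, then $B$ is not Whitehead.*

3) *If $d(B)\geq2$, then $B$ is $\aleph_2$-free, so it is free under CH.*

Parts (1) and (3) are in substance the results of [Sh:402]. The new part is (2), which assumes nothing about cardinal arithmetic beyond $\mathfrak c>\aleph_1$.

A poset is *productively ccc* if its product with every ccc poset is ccc. Posets with Knaster's property K are examples. Let $\mathrm{MA}_{\rm pr}$ be Martin's axiom restricted to productively ccc posets.

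**0.4 Theorem.** *Let $\kappa=\kappa^{<\kappa}\ge\aleph_2$, and assume $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Then some ccc extension satisfies $\mathrm{MA}_{\rm pr}$, $\mathfrak c=\kappa$, and:*

(a) *a Souslin group $B$ is Whitehead if and only if $d(B)>2$;*

(b) *if $\kappa=\aleph_2$, then every Souslin Whitehead group is free, although non-free Whitehead groups of cardinality $\aleph_1$ exist.*

**0.5 Conclusion.** *For a Souslin group $B$ the following are equivalent:*

(a) *$B$ is Whitehead in some generic extension where CH fails;*

(b) *$B$ is free in some generic extension where CH fails;*

(c) *$d(B)>2$.*

Thus a counterexample to Marker's question can never owe its non-freeness to the failure of CH alone. For instance, the group of [Sh:771] which is free exactly under CH is also Whitehead exactly under CH.

In §2 an obstruction is spread over a perfect grid, and we diagonalize against the homomorphisms on its faces. In §3 we show that, when $d(B)>2$, all quotients of $B$ arising along a productively ccc iteration are $\aleph_2$-free. The main device there replaces the whole iteration by one Cohen real over a larger ground model. The theorems are deduced in §4.

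For the group theory we rely on [EM]. In particular, Whitehead groups are $\aleph_1$-free, and their subgroups are Whitehead. In forcing, $q\le p$ means that $q$ is stronger.

## §1 On obstructions

**1.1 Hypothesis.** $B$ is a Souslin group with a fixed code. A *model* is a transitive model of $\mathrm{ZFC}^-$ which contains the code and in which $H(\omega_1)$ is a set. It may be countable, or $V$, or a generic extension of a model.

A *name* is a subset $\tau$ of $\omega\times\mathbb C^n$, read as a name for a real, which the trivial condition forces into $B_*$. So names are points of a Cantor space. An *$i$-face name* is a name for the product of the coordinates other than $i$. Sums of names are computed in $B$.

We use the following standard facts.

(A) Being a code is a $\mathbf\Pi^1_2$ property, so it holds in all our models. If $M\subseteq M'$, then $B^M$ is a subgroup of $B^{M'}$, by absoluteness of $\mathbf\Sigma^1_1$ statements.

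(B) A condition $q\in\mathbb C^n$ forces a $\mathbf\Sigma^1_1$ statement about some names iff the statement holds for comeager many $\bar c$ extending $q$. This is a $\mathbf\Sigma^1_1$ property of the names [Ke, 29.22]. It is absolute between transitive models of $\mathrm{ZFC}^-$.

(C) By Pontryagin's criterion, a group is $\aleph_1$-free iff it is torsion-free and the pure closure of each finite subset is finitely generated. So $\aleph_1$-freeness of a given group is absolute.

For a name $\tau$ and mutually generic $\bar c^0,\bar c^1$, let
$$\Delta\tau=\sum_{\varepsilon\in2^n}(-1)^{\sum_i\varepsilon_i}\,\tau[c_0^{\varepsilon_0},\dots,c_{n-1}^{\varepsilon_{n-1}}].$$
Say that $\tau$ is *flat at* $p\in\mathbb C^n$ if $(p,p)$ forces $\Delta\tau=0$. By (B), flatness is absolute.

**1.2 Lemma.** *Let $n\ge1$, let $\tau\in M$ be a name, and let $\bar c$ be generic over $M$. Then $\tau[\bar c]\in F(M,\bar c)$ iff $\tau$ is flat at some condition which $\bar c$ extends.*

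*Proof.* Suppose $p$ forces $\tau=\sum_i\sigma_i$, where $\sigma_i$ is an $i$-face name. The terms of $\Delta\sigma_i$ cancel in pairs, so $\tau$ is flat at $p$.

Conversely, suppose $\tau$ is flat at $p$ and $\bar c$ extends $p$. In $M$, choose a countable $N\prec H(\omega_1)$ containing $\tau$ and the code, and choose $\bar c^1$ generic over $N$ and extending $p$. Then $\bar c^0=\bar c$ is generic over $N[\bar c^1]$, so $\Delta\tau=0$ for this pair. As $\bar c^1\in M$, every term of $\Delta\tau$ other than $\tau[\bar c]$ lies in a face. $\square_{1.2}$

**1.3 Corollary.** 1) *If $M\subseteq M'$ and $\bar c$ is generic over $M'$, then the natural map $Q(M,\bar c)\to Q(M',\bar c)$ is one-to-one.*

2) *If $B$ is torsion-free and $M$ is countable, then $Q(M,\bar c)$ is torsion-free.*

3) *$B$ has an $n$-obstruction iff $Q(M,\bar c)$ fails to be $\aleph_1$-free for some countable model $M$ and some $\bar c$ which is $\mathbb C^n$-generic over $M$.*

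4) *$d(B)$ is the same in all generic extensions.*

*Proof.* For $n=0$, parts (1) and (2) follow from (A). For $n\geq1$, part (1) follows from 1.2 and the absoluteness of flatness, and part (2) from 1.2 and $\Delta(m\tau)=m\Delta\tau$.

3) Given an obstruction, collapse a countable elementary submodel of a large $H(\theta)$ and use (C). Conversely, given $M$ and $\bar c$, by (C) some $p$ forces over $M$ that the quotient is not $\aleph_1$-free. By (1), $p$ forces the same over $V$.

4) The statement in (3) is $\mathbf\Sigma^1_2$, so Shoenfield's theorem applies. $\square_{1.3}$

## §2 On groups which are not Whitehead

**2.1 Hypothesis.** $B$ is torsion-free and has an $n$-obstruction, where $n\ge1$.

By 1.3 and (C), fix a countable model $M$, a condition $p\in\mathbb C^n$, and an $r$-tuple $\tau\in M$ of names with this property: $p$ forces over $M$ that the entries of $\tau$ are independent in $Q(M,\bar c)$ and that their pure closure is not finitely generated.

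For generic $\bar c$ extending $p$, taking coordinates identifies this pure closure with a group $L(\bar c)$, where $\mathbb Z^r\subseteq L(\bar c)\subseteq\mathbb Q^r$. The torsion group $L(\bar c)/\mathbb Z^r$ is infinite.

Say that $q\le p$ *certifies* $s\in\mathbb Q^r$ if there are $m\ge1$ with $ms\in\mathbb Z^r$ and $i$-face names $\sigma_i\in M$ such that
$$q\Vdash (ms)\cdot\tau+\sum_{i<n}\sigma_i\in mB .$$
Thus $s\in L(\bar c)$ iff $s$ is certified by a condition which $\bar c$ extends. A finite subgroup of $(\mathbb Q/\mathbb Z)^r$ is *certified* by $q$ if each of its members has a representative certified by $q$. In that case some extension of $q$ certifies a strictly larger finite subgroup.

**2.2 Construction.** By induction on $l$, choose $p_{i,\eta}\in\mathbb C$ for $i<n$ and $\eta\in2^l$, extending $p(i)$ and increasing with $\eta$. At the same time choose finite nonzero groups $T_{\bar\eta}\subseteq(\mathbb Q/\mathbb Z)^r$ for $\bar\eta\in(2^l)^n$. We demand:

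(a) $\langle p_{i,\eta_i}:i<n\rangle$ certifies $T_{\bar\eta}$, and if $l>0$ then $T_{\bar\eta}\supsetneq T_{\bar\eta\restriction(l-1)}$;

(b) if $D\subseteq\mathbb C^j$ is among the first $l$ members of a fixed list of the dense open subsets of finite powers of $\mathbb C$ in $M$, then $D$ contains every $j$-tuple of conditions $p_{i,\eta}$ of level $l$ with distinct indices $(i,\eta)$.

At each level there are finitely many demands. Each can be met by extending conditions, and then it stays met.

For $x\in2^\omega$ let $c_{i,x}=\bigcup_lp_{i,x\restriction l}$. Any finitely many of these reals are mutually generic over $M$. Call $\bar x\in(2^\omega)^n$ a *cell*, and put $\bar c(\bar x)=\langle c_{i,x_i}:i<n\rangle$. We use the following notation.

- $F^i_{\bar x}$ is the $i$-th face for $(M,\bar c(\bar x))$. It is countable and does not depend on $x_i$. Also $F_{\bar x}=\sum_iF^i_{\bar x}$.
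- $b_{\bar x}=\tau[\bar c(\bar x)]$ and $L_{\bar x}=L(\bar c(\bar x))$.
- $G_{\bar x}$ is the preimage of $L_{\bar x}$ in $B^{M[\bar c(\bar x)]}$. So $G_{\bar x}/F_{\bar x}\cong L_{\bar x}$.
- $K=\sum_{\bar x}F_{\bar x}$ and $G=\sum_{\bar x}G_{\bar x}$. These are subgroups of $B$.

We claim that
$$G_{\bar x}\cap\Big(K+\sum_{\bar x'\ne\bar x}G_{\bar x'}\Big)=F_{\bar x},\qquad\text{and hence}\qquad G/K\cong\bigoplus_{\bar x}L_{\bar x}.\tag{$\oplus$}$$
Write a member of the intersection as a finite sum of members of $F_{\bar x}$ and of groups $G_{\bar x'}$ with $\bar x'\neq\bar x$. Let $\bar z$ list the reals $c_{i,x}$ involved which do not occur in $\bar c(\bar x)$. Each summand lies in a face for $(M[\bar z],\bar c(\bar x))$. Now 1.3(1) gives $(\oplus)$.

Let $E_{\bar x}$ be the group $\operatorname{Hom}(L_{\bar x}/\mathbb Z^r,\mathbb Q/\mathbb Z)$ modulo the characters $s\mapsto k\cdot s$ for $k\in\mathbb Z^r$. A countably infinite torsion group has $\mathfrak c$ characters, so
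$$|E_{\bar x}|=\mathfrak c .$$

Let $\varphi\in\operatorname{Hom}(K,\mathbb Z)$. Given $s\in L_{\bar x}$, choose $w\in G_{\bar x}$ mapping to $s$, and $m\geq1$ with $ms\in\mathbb Z^r$. Put
$$\chi^\varphi_{\bar x}(s)=\tfrac1m\,\varphi\big(mw-(ms)\cdot b_{\bar x}\big)+\mathbb Z .$$
This does not depend on $w$ or $m$, and it defines a character of $L_{\bar x}/\mathbb Z^r$. Let $\partial_{\bar x}\varphi\in E_{\bar x}$ be its class. We obtain a homomorphism
$$\partial:\operatorname{Hom}(K,\mathbb Z)\to\prod_{\bar x}E_{\bar x},$$
and $\partial_{\bar x}\varphi$ depends only on $\varphi\restriction F_{\bar x}$.

**2.3 Claim.** *If $B$ is Whitehead, then $\partial$ is onto.*

*Proof.* Let characters $\chi_{\bar x}$ be given. By $(\oplus)$ they define a homomorphism $G\to\mathbb Q/\mathbb Z$ which vanishes on $K$ and on the entries of each $b_{\bar x}$. As $\operatorname{Ext}(G,\mathbb Z)=0$, it lifts to $\theta:G\to\mathbb Q$. Then $\varphi=\theta\restriction K$ has integer values, $k_{\bar x}=\theta(b_{\bar x})\in\mathbb Z^r$, and $\chi_{\bar x}(s)=\chi^\varphi_{\bar x}(s)+k_{\bar x}\cdot s$. $\square_{2.3}$

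**2.4 Theorem.** *If $2^\mu$ takes at least $n$ values for $\aleph_1\le\mu\le\mathfrak c$, then $B$ is not Whitehead.*

*Remark.* Stage A below is a form of the failure of uniformization along the branches of a binary tree; compare [Sh:98].

*Proof.* Choose $\aleph_1=\mu_0<\dots<\mu_{n-1}\le\mathfrak c$ with $2^{\mu_i}$ strictly increasing, and sets $Y_i\subseteq2^\omega$ of cardinality $\mu_i$. For $1\le j\le n$ and $\bar t\in(2^\omega)^{n-j}$, let
$$Z(\bar t)=Y_0\times\dots\times Y_{j-1}\times\{\bar t\}.$$
Let $H(\bar t)$ be the group of those $\varphi$ which vanish on $F^i_{\bar x}$ whenever $\bar x\in Z(\bar t)$ and $j\le i<n$. We prove by induction on $j$ that, for every $\bar t$,

$(*)_j$  $\partial$ does not map $H(\bar t)$ onto $\prod_{\bar x\in Z(\bar t)}E_{\bar x}$.

By 2.3, the case $j=n$ suffices.

*Stage A: $j=1$.* Let $\chi_{\langle\rangle}$ be the character of the zero group. For $\eta\in2^l$, let $\chi_{\eta^\frown0}$ and $\chi_{\eta^\frown1}$ be two different characters of $T_{(\eta,\bar t\restriction l)}$ extending $\chi_\eta$. They exist by 2.2(a). For $y\in Y_0$, extend $\bigcup_l\chi_{y\restriction l}$ to a character $\chi_y$ of $L_{(y,\bar t)}/\mathbb Z^r$.

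Suppose that $\varphi\in H(\bar t)$ and $k_y\in\mathbb Z^r$ satisfy $\chi_y(s)=\chi^\varphi_{(y,\bar t)}(s)+k_y\cdot s$ for all $y\in Y_0$. Choose $y\ne y'$ with $k_y=k_{y'}$, and let $\eta\in2^l$ be their longest common initial segment.

Consider a member of $T_{(\eta,\bar t\restriction l)}$, with a representative $s$ certified by means of $m$ and $\langle\sigma_i:i<n\rangle$. Since $\varphi$ vanishes on the faces with $i\geq1$, both $\chi^\varphi_{(y,\bar t)}(s)$ and $\chi^\varphi_{(y',\bar t)}(s)$ equal $\varphi(u)/m+\mathbb Z$. Here $u$ is the value of $\sigma_0$, which depends only on $\bar t$. So $\chi_y$ and $\chi_{y'}$ agree on $T_{(\eta,\bar t\restriction l)}$, a contradiction.

*Stage B: from $j$ to $j+1$.* Fix $\bar t$ of length $n-j-1$. For each $x\in Y_j$, let $e_x$ be an element missed by $H(x,\bar t)$ in $(*)_j$.

Suppose $(*)_{j+1}$ fails for $\bar t$. Then for each $A\subseteq Y_j$ there is $\varphi_A\in H(\bar t)$ such that $\partial\varphi_A\restriction Z(x,\bar t)$ is $e_x$ for $x\in A$ and is $0$ for $x\in Y_j\setminus A$.

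The faces $F^j_{\bar x}$ for $\bar x\in Z(\bar t)$ do not depend on $x_j$, so their union has cardinality at most $\mu_{j-1}$. As $2^{\mu_{j-1}}<2^{\mu_j}$, there are $A\ne A'$ such that $\varphi_A$ and $\varphi_{A'}$ agree on this union. Say $x\in A\setminus A'$. Then $\varphi_A-\varphi_{A'}$ belongs to $H(x,\bar t)$ and is mapped to $e_x$, a contradiction. $\square_{2.4}$

**2.5 Theorem.** *If $n=2$ and $\mathfrak c>\aleph_1$, then $B$ is not Whitehead.*

*Proof.* For a cell $(y,x)$, write $C_y$ for the face which depends only on $y$, and $C'_x$ for the other one. Each of these groups has at most $\mathfrak c$ homomorphisms to $\mathbb Z$; label them by distinct ordinals below $\mathfrak c$. For $\varphi\in\operatorname{Hom}(K,\mathbb Z)$, let $\ell_y(\varphi)$ and $\ell'_x(\varphi)$ be the labels of $\varphi\restriction C_y$ and $\varphi\restriction C'_x$. These two ordinals determine $\partial_{(y,x)}\varphi$.

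*Case I: $2^{\aleph_1}=\mathfrak c$.* Then $2^{\aleph_1}<2^{\mathfrak c}$, and 2.4 applies.

In the other cases we find $e\in\prod E_{(y,x)}$ outside the range of $\partial$. Its unspecified coordinates are $0$.

*Case II: $2^{\aleph_1}>\mathfrak c$ and $\mathfrak c$ is regular.* Fix $Y\subseteq2^\omega$ of cardinality $\aleph_1$ and distinct reals $x_\alpha$ for $\alpha<\mathfrak c$. Let
$$\Phi_\alpha=\{\varphi:\ell_y(\varphi)<\alpha\text{ for all }y\in Y\}.$$
As $\operatorname{cf}\mathfrak c>\aleph_1$, every $\varphi$ belongs to some $\Phi_\alpha$. We use the cells $(y,x_\alpha)$ to exclude $\Phi_\alpha$.

Fix $\alpha$. For $y\in Y$, let $S_y\subseteq E_{(y,x_\alpha)}$ be generated by the elements $\partial_{(y,x_\alpha)}(\varphi-\psi)$, where $\varphi,\psi\in\Phi_\alpha$ agree on $C'_{x_\alpha}$. Such an element is determined by $\ell_y(\varphi)$ and $\ell_y(\psi)$. Hence $|S_y|<\mathfrak c$, and $S_y$ is a proper subgroup. Therefore
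$$\prod_{y\in Y}E_{(y,x_\alpha)}/S_y$$
has at least $2^{\aleph_1}>\mathfrak c$ members. The image of $\varphi\in\Phi_\alpha$ in this product depends only on $\ell'_{x_\alpha}(\varphi)$, so there are at most $\mathfrak c$ images. Choose $\langle e_{(y,x_\alpha)}:y\in Y\rangle$ representing none of them. Then $\partial\varphi\ne e$ for all $\varphi\in\Phi_\alpha$.

*Case III: $\mathfrak c$ is singular.* Let $\lambda=\operatorname{cf}\mathfrak c$, and let $\langle\alpha_i:i<\lambda\rangle$ be increasing and cofinal in $\mathfrak c$. Fix distinct reals $x_\zeta$ and one-to-one maps $h_\zeta:\zeta\to\lambda$, for $\zeta<\lambda^+$. For $\xi<\zeta$, choose $e_{(x_\xi,x_\zeta)}$ outside the set
$$\big\{\partial_{(x_\xi,x_\zeta)}\varphi:\ \ell_{x_\xi}(\varphi),\ \ell'_{x_\zeta}(\varphi)<\alpha_{h_\zeta(\xi)}\big\},$$
which has cardinality less than $\mathfrak c$.

Given $\varphi$, there is $i<\lambda$ such that $\ell_{x_\xi}(\varphi)<\alpha_i$ for $\lambda^+$ many $\xi$, and $\ell'_{x_\zeta}(\varphi)<\alpha_i$ for $\lambda^+$ many $\zeta$. Take such a $\zeta$ above $\lambda$ many such $\xi$. One of these $\xi$ has $h_\zeta(\xi)\ge i$. So $\partial\varphi$ and $e$ differ at $(x_\xi,x_\zeta)$. $\square_{2.5}$

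## §3 On $\aleph_2$-freeness of quotients

Hypothesis 2.1 is now dropped. Call a set $\Lambda$ of pairs $(m,s)$, with $m\ge1$ and $s\in\mathbb Z^r$, *annihilating* if for every nonzero $k\in\mathbb Z^r$ there is $(m,s)\in\Lambda$ with $m\nmid s\cdot k$. A tuple $a\in A^r$ *solves* $\Lambda$ if $s\cdot a\in mA$ for all $(m,s)\in\Lambda$.

**3.1 Fact.** *A torsion-free group $A$ is $\aleph_1$-free iff no annihilating set has a nonzero solution in $A$.*

*Proof.* Suppose $A$ is $\aleph_1$-free and $a$ solves an annihilating set. Then $a$ solves it in the pure closure $A'$ of its entries. Every homomorphism $A'\to\mathbb Z$ must send $a$ to $0$. As $A'$ is free, $a=0$.

If $A$ is not $\aleph_1$-free, take a non-free subgroup $L$ of least finite rank. Then $\operatorname{Hom}(L,\mathbb Z)=0$, since otherwise $\mathbb Z$ splits off and leaves a non-free group of smaller rank. Let $a$ list a maximal independent subset of $L$, and let $\Lambda=\{(m,s):s\cdot a\in mL\}$. If $k\in\mathbb Z^r$ solves $\Lambda$, then $a\mapsto k$ extends to a homomorphism $L\to\mathbb Z$, so $k=0$. Thus $\Lambda$ is annihilating. $\square_{3.1}$

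**3.2 Lemma.** *If $B$ has no $n$-obstruction and no $(n+1)$-obstruction, then $\mathbb C^n$ forces that $Q(V,\bar c)$ is $\aleph_2$-free.*

*Remark.* For $n=0$, this corresponds to the passage from a stationary set to a perfect set in [Sh:402], which is done there with generic elementary extensions.

*Proof.* Write $Q=Q(V,\bar c)$, and write $[\tau]$ for the class of $\tau[\bar c]$ in $Q$. By assumption, $Q$ is $\aleph_1$-free. Suppose some condition forces that it is not $\aleph_2$-free.

*Stage A: stationarily many witnesses.* In $V$, choose an increasing continuous chain $\langle\mathcal N_i:i<\omega_1\rangle$ of nonempty countable sets of names, with union $\mathcal N$. Let each $\mathcal N_i$ contain a name for the difference of any two of its members, so that $A_i=\{[\sigma]:\sigma\in\mathcal N_i\}$ is a subgroup. Arrange that our condition forces $A=\bigcup_iA_i$ to be non-free.

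In the extension, for stationarily many $i$, the group $A_i$ is pure in $A$ and $A/A_i$ is not $\aleph_1$-free. Apply 3.1 to these quotients. As $\mathbb C^n$ is countable, we find in $V$ a condition $q$, a number $r\geq1$, a stationary set $S$ of limit ordinals, and tuples $\tau^i\in\mathcal N^r$ for $i\in S$, such that $q$ forces:

(a) $[\tau^i]\notin(A_i)^r$;

(b) $\{(m,s):s\cdot[\tau^i]\in mQ+A_i\}$ is annihilating.

Intersecting $S$ with a club, we may assume that $\tau^i\in(\mathcal N_{i'})^r$ for $i<i'$ in $S$. So by (a),

(c) $q$ forces $[\tau^i]\ne[\tau^{i'}]$ for distinct $i,i'\in S$.

A *demand* is a quadruple $e=(q',m,s,\sigma)$ with $q'\le q$, $m\ge1$, $s\in\mathbb Z^r$ and $\sigma\in\mathcal N$. Let $R_e$ be the set of $r$-tuples $\tau$ of names for which there are $j$-face names $\sigma_j$ with
$$q'\Vdash s\cdot\tau+\sigma+\sum_{j<n}\sigma_j\in mB .$$
By (B), $R_e$ is analytic. Fix a tree $U_e$ on $2\times\omega$ which projects to $R_e$, in $V$ and in its generic extensions.

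For $i\in S$, let $\langle e^i_j:j<\omega\rangle$ list the demands $e$ whose last entry is in $\mathcal N_i$ and for which $\tau^i\in R_e$. By (b), this list has the following property:

$(\dagger)$ for every nonzero $k\in\mathbb Z^r$ and every $q_1\le q$, some listed demand $(q',m,s,\sigma)$ has $q'\le q_1$ and $m\nmid s\cdot k$.

*Stage B: a countable tree.* Choose $w^i_j$ such that $(\tau^i,w^i_j)$ is a branch of $U_{e^i_j}$. For $l<\omega$ let
$$z_i(l)=\big(\tau^i\restriction l,\ \langle(e^i_j,\,w^i_j\restriction l):j<l\rangle\big).$$
This finite object mentions only finitely many members of $\mathcal N_i$. By Fodor's lemma, for each $l$, every stationary subset of $S$ has a stationary subset on which $i\mapsto z_i(l)$ is constant. So after removing a nonstationary set from $S$, every value $z_i(l)$ is taken on a stationary set.

Choose a nonempty countable $I\subseteq S$ such that for all $i\in I$ and $l<\omega$ there is $i'\in I\setminus\{i\}$ with $z_{i'}(l)=z_i(l)$. Let
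$$\mathbb T=\{z_i(l):i\in I,\ l<\omega\},$$
ordered by extension. This tree is countable. It is atomless because the $\tau^i$ are distinct. So as a forcing it is equivalent to $\mathbb C$.

A generic branch $y$ of $\mathbb T$ determines a tuple $\tau^y$ and a list of demands $\langle e^y_j:j<\omega\rangle$. It also determines branches of the trees $U_{e^y_j}$, which show that $\tau^y\in R_{e^y_j}$ in $V[y]$. By genericity, the list satisfies $(\dagger)$.

*Stage C: using dimension $n+1$.* Let $(y,\bar c)$ be generic for $\mathbb T\times\mathbb C^n$, with $\bar c$ extending $q$. As there is no $(n+1)$-obstruction, the group
$$B^{V[y][\bar c]}\big/\big(F(V[y],\bar c)+B^{V[\bar c]}\big)$$
is $\aleph_1$-free. Consider the pairs $(m,s)$ from those demands $e^y_j$ whose condition $\bar c$ extends. By $(\dagger)$ they form an annihilating set, and the class of $\tau^y[\bar c]$ solves it. By 3.1 this class is zero. So for some $r$-tuple $\pi\in V$ of names,
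$$\tau^y[\bar c]\equiv\pi[\bar c]\pmod{F(V[y],\bar c)}.$$
Fix $\pi$ and a condition $(t,q_1)$ forcing this, with $q_1\le q$.

Now let $\bar c$ be generic over $V$ and extend $q_1$. Let $i\in I$ be such that $t$ lies on the branch $z_i$. We claim that $[\tau^i]=[\pi]$.

Take any $e^i_j=(q',m,s,\sigma)$ such that $\bar c$ extends $q'$. Choose $y$ generic over $V[\bar c]$, passing through $t$ and $z_i(j+1)$. Then $\tau^y\in R_{e^i_j}$, so the class of $(s\cdot\pi+\sigma)[\bar c]$ is divisible by $m$ in $Q(V[y],\bar c)$. Hence $V[y]$ satisfies $\pi\in R_{(q'',m,s,\sigma)}$ for some $q''\leq q$ which $\bar c$ extends. This is an analytic statement with parameters in $V$, so it holds in $V$. Therefore $s\cdot[\pi]+[\sigma]\in mQ$.

We also have $s\cdot[\tau^i]+[\sigma]\in mQ$, so $s\cdot([\tau^i]-[\pi])\in mQ$. By $(\dagger)$, the pairs $(m,s)$ so obtained form an annihilating set. Now 3.1 proves the claim.

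There are at least two $i\in I$ with $t$ on $z_i$. This contradicts (c). $\square_{3.2}$

The next fact is a case of the triviality of pinned names on proper forcings; see [LZ]. We include the short proof.

**3.3 Fact.** *Let $W\models\mathrm{ZFC}$ contain the code, and let $\mathbf G,\mathbf G'$ be mutually generic over $W$ for a ccc poset. Then $B^{W[\mathbf G]}\cap B^{W[\mathbf G']}=B^W$.*

*Proof.* Suppose $(p,p')\in\mathbf G\times\mathbf G'$ forces $\tau[\mathbf G]\sim\tau'[\mathbf G']$. In $W$, take a countable $N\prec H(\theta)$ containing the relevant objects, and an $N$-generic $g\ni p$. Identify $N$ with its collapse. By the ccc, $\mathbf G\cap N$ is $N$-generic too. Choose $h\ni p'$ generic over both of the countable models $N[g]$ and $N[\mathbf G\cap N]$. Then $\tau[\mathbf G]\sim\tau'[h]\sim\tau[g]$, and $\tau[g]\in W$. $\square_{3.3}$

**3.4 Hypothesis.** For the rest of this section, $\mathbb P=\mathbb P_\kappa$ is a finite support iteration of posets forced to be productively ccc. The code of $B$ is in $V$.

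For any ccc poset $\mathbb S$, induction on $\alpha$ shows that $\mathbb S\times\mathbb P_\alpha$ is ccc; at limits use the usual $\Delta$-system argument. So $\mathbb P$ is productively ccc. The same holds for each tail of the iteration, in the corresponding intermediate model. A productively ccc poset remains ccc in every ccc extension.

**3.5 Lemma.** *Let $p^*\in\mathbb P$ and $\alpha_0\le\alpha_1\le\dots\le\kappa$. There is a ccc extension $V'$ of $V$ with the following property. If $x$ is Cohen over $V'$, then $V'[x]$ contains a $V$-generic filter $\mathbf G_x\subseteq\mathbb P$ with $p^*\in\mathbf G_x$ and*
$$B^{V[\mathbf G_x]}\cap B^{V'}=\bigcup_{k<\omega}B^{V[\mathbf G_x\restriction\alpha_k]}.$$

*Proof.* We add a perfect tree of generic filters with finite conditions. Let $\mathbb R_l$ consist of the sequences $\rho=\langle p_\eta:\eta\in2^l\rangle$ of conditions below $p^*$ such that
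$$\eta\restriction k=\nu\restriction k\ \Longrightarrow\ p_\eta\restriction\alpha_k=p_\nu\restriction\alpha_k\qquad(k\le l).$$
Let $\mathbb R=\bigcup_l\mathbb R_l$. For $\rho\in\mathbb R_l$ and $\rho'\in\mathbb R_{l'}$, put $\rho'\le\rho$ if $l'\ge l$ and $p'_\eta\le p_{\eta\restriction l}$ for all $\eta\in2^{l'}$. The height of a condition can be increased by copying its entries.

We can also strengthen any one entry:

$(\boxtimes)$ Given $\rho\in\mathbb R_l$, $\eta\in2^l$ and $p'\le p_\eta$, put $p'_\eta=p'$. For $\nu\ne\eta$ first differing from $\eta$ at $k$, put
$$p'_\nu=(p'\restriction\alpha_k)^\frown\big(p_\nu\restriction[\alpha_k,\kappa)\big).$$
The result is an extension of $\rho$ in $\mathbb R_l$.

To check the agreement conditions, consider two nodes. If they leave $\eta$ at the same place $k$, both new entries agree with $p'$ below $\alpha_k$ and are unchanged from $\alpha_k$ on. Otherwise they first differ from each other at the place $k$ where the earlier one leaves $\eta$, and both new entries agree with $p'$ below $\alpha_k$.

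*Stage A: $\mathbb R$ is ccc.* It suffices to treat each $\mathbb R_l$. List $2^l$ lexicographically. For each $\nu$ after the first, let $k(\nu)$ be the first place where $\nu$ differs from its predecessor. The earlier entries determine $p_\nu\restriction\alpha_{k(\nu)}$ and put no restriction on the rest of $p_\nu$.

So $\mathbb R_l$ is equivalent to a finite iteration. Its first step is $\mathbb P$ below $p^*$. Its step for $\nu$ is the tail of $\mathbb P$ from $\alpha_{k(\nu)}$ on, below the tail of $p^*$, computed in $V[\mathbf H]$ for a $\mathbb P_{\alpha_{k(\nu)}}$-generic $\mathbf H$ already added. That tail is productively ccc in $V[\mathbf H]$. By induction, the model reached so far is a ccc extension of $V$, hence of $V[\mathbf H]$. So each step is ccc.

*Stage B: the filters.* Let $\Gamma\subseteq\mathbb R$ be generic, and let $V'=V[\Gamma]$. For a real $x$ in any extension of $V'$, let $\mathbf G_x$ be the filter generated by the entries $p_{x\restriction l}$ of the conditions in $\Gamma\cap\mathbb R_l$, for $l<\omega$.

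By finitely many uses of $(\boxtimes)$, all entries of a condition can be put into a given dense open subset of $\mathbb P$. So $\mathbf G_x$ is generic over $V$. Moreover $\mathbf G_x\restriction\alpha_k$ depends only on $x\restriction k$, so it belongs to $V'$. This gives the inclusion $\supseteq$ in the lemma.

Suppose $x$ and $x'$ first differ at $k$. We claim that the tails of $\mathbf G_x$ and $\mathbf G_{x'}$ are mutually generic over $V[\mathbf G_x\restriction\alpha_k]$. This amounts to genericity over $V$ for the poset
$$\{(p,p')\in\mathbb P^2:p\restriction\alpha_k=p'\restriction\alpha_k\}.$$
Let $D$ be dense open in this poset, and let $\rho\in\mathbb R_l$ with $l>k$. For $\eta,\nu$ first differing at $k$, choose $(p,p')\in D$ below $(p_\eta,p_\nu)$. Apply $(\boxtimes)$ to put $p$ at $\eta$, and then to put $p'$ at $\nu$. The second application leaves $p$ unchanged. Treating all such pairs in turn, we get an extension of $\rho$ in which all of them lie in $D$. This proves the claim.

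*Stage C: the intersection.* Let $x$ be Cohen over $V'$. Suppose $\tau[\mathbf G_x]\sim z$, where $\tau\in V$ is a $\mathbb P$-name and $z\in V'$. Some $x\restriction k$ forces this over $V'$. Let $x'$ be obtained from $x$ by changing $x(k)$. Then $x'$ is Cohen over $V'$ and extends $x\restriction k$, so $\tau[\mathbf G_{x'}]\sim z$ as well. By Stage B and 3.3, the class of $z$ lies in $B^{V[\mathbf G_x\restriction\alpha_k]}$. $\square_{3.5}$

**3.6 Theorem.** *Assume $d(B)>2$. Let $\mathbf G\subseteq\mathbb P$ be generic, and for $\delta\le\kappa$ let*
$$H_0=0,\qquad H_\delta=\bigcup_{\alpha<\delta}B^{V[\mathbf G\restriction\alpha]}\quad(\delta>0).$$
*Then $B^{V[\mathbf G]}/H_\delta$ is $\aleph_2$-free in $V[\mathbf G]$.*

*Proof.* For $\delta=0$, apply 3.2 with $n=0$ in $V[\mathbf G]$, using 1.3(4).

For $\delta>0$, choose the ordinals $\alpha_k$ as follows. If $\delta$ is a successor, all are $\delta-1$. If $\operatorname{cf}\delta=\omega$, they increase to $\delta$. If $\operatorname{cf}\delta>\omega$, all are $\delta$; in this case every real of $V[\mathbf G\restriction\delta]$ appears at an earlier stage. In each case $H_\delta=\bigcup_kB^{V[\mathbf G\restriction\alpha_k]}$.

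Suppose $p^*$ forces that the conclusion fails. Take $V'$, $x$ and $\mathbf G_x$ from 3.5. In $V[\mathbf G_x]$ the quotient has a non-free subgroup $A$ of cardinality at most $\aleph_1$. By 3.5, $A$ embeds in $B^{V'[x]}/B^{V'}$. By 1.3(4) and 3.2, applied in $V'$ with $n=1$, this last group is $\aleph_2$-free in $V'[x]$. So $A$ becomes free in $V'[x]$, which is a ccc extension of $V[\mathbf G_x]$.

This is impossible. In $V[\mathbf G_x]$, write $A$ as the union of a continuous chain $\langle A_i:i<\omega_1\rangle$ of countable subgroups. Then $A$ is free iff it is $\aleph_1$-free and the set $\{i:A/A_i\text{ is not }\aleph_1\text{-free}\}$ is nonstationary [EM, Ch. IV]. By (C) and the preservation of stationary sets, ccc forcing changes neither condition. $\square_{3.6}$

## §4 On groups which are Whitehead

The following is Shelah's argument from [Sh:44]. For its use with $\aleph_2$-free groups, compare [GbSh, §5] and [Sh:771, §5].

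**4.1 Fact.** *Assume $\mathrm{MA}_{\rm pr}$. Let $A$ be $\aleph_1$-free, with $|A|<\mathfrak c$. Suppose that among any $\aleph_1$ finitely generated pure subgroups of $A$, uncountably many lie in a single free pure subgroup. Then $A$ is Whitehead.*

*Proof.* Let $f:A'\to A$ be onto, with kernel $\mathbb Z$. Consider the poset of splittings of $f$ over finitely generated pure subgroups of $A$, ordered by extension. Such a subgroup is a direct summand, with free complement, of any larger one. So for each $a\in A$, the conditions defined at $a$ are dense.

Given $\aleph_1$ conditions, pass to uncountably many whose domains lie in a free pure subgroup with basis $X$. Extend each to the span of a finite subset of $X$. Thin out so that these finite sets form a $\Delta$-system and the conditions agree on its root. The remaining conditions are pairwise compatible. So the poset has property K, and $\mathrm{MA}_{\rm pr}$ gives a splitting of $f$. $\square_{4.1}$

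The condition on subgroups in 4.1 clearly holds for $\aleph_2$-free groups. It also holds for strongly $\aleph_1$-free groups of cardinality $\aleph_1$, and non-free groups of this kind exist in ZFC ([Sh:44]; see [EM, Chs. VII, XII]).

**4.2 Claim.** *Assume CH. Let $\mathbb P$ be a finite support iteration of length $\omega_2$ of atomless productively ccc posets of cardinality at most $\aleph_1$. In the extension, for every Souslin group $B$,*
$$B\text{ is free}\iff B\text{ is Whitehead}\iff d(B)>2.$$

*Proof.* CH fails in the extension. So a Whitehead $B$, being $\aleph_1$-free, has $d(B)>2$ by 2.4 and 2.5.

Assume $d(B)>2$. The code appears at an intermediate stage, which we take as the ground model. The chain $\langle H_\delta:\delta<\omega_2\rangle$ of 3.6 is continuous, and its union is $B$. CH holds at all intermediate stages, so each $H_{\delta+1}/H_\delta$ has cardinality at most $\aleph_1$. By 3.6 it is free. Hence $B$ is free. $\square_{4.2}$

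This covers, for example, the Cohen and Hechler models with continuum $\aleph_2$.

*Proof of 0.3.* If $d(B)=0$, then $B$ is not $\aleph_1$-free, so it is not Whitehead. Otherwise $B$ is torsion-free. The rest of part (1) is 2.4 with $n=1$. Part (2) is 2.5, and part (3) is 3.2 with $n=0$. $\square_{0.3}$

*Proof of 0.4.* Use a finite support iteration of length $\kappa$ of productively ccc posets of cardinality $<\kappa$, in which Cohen forcing occurs cofinally. With the usual bookkeeping, consider cofinally often each poset on an ordinal $<\kappa$ from an intermediate model. Force with it, together with a Cohen real, if it is then productively ccc. By the assumptions on $\kappa$, the continuum is less than $\kappa$ at every intermediate stage, and it is $\kappa$ in the final model $V[\mathbf G]$.

We check $\mathrm{MA}_{\rm pr}$. By passing to an elementary substructure, it suffices to treat a productively ccc poset $\mathbb S$ on an ordinal $<\kappa$. It appears at an intermediate stage, together with the given dense sets. Every ccc poset of an intermediate model is still ccc in $V[\mathbf G]$. Hence $\mathbb S$ is productively ccc in every intermediate model containing it. So we have added the required filter.

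(a) One direction is 0.3. For the other, let $d(B)>2$, and take as ground model a stage containing the code. By 3.6, $B$ is the union of a continuous chain $\langle H_\delta:\delta<\kappa\rangle$ with $H_0=0$, whose successive quotients are $\aleph_2$-free of cardinality $<\kappa$. By 4.1 these quotients are Whitehead. Eklof's lemma [EM, Ch. XII] says that the union of a continuous chain starting at $0$, with Whitehead successive quotients, is Whitehead. So $B$ is Whitehead.

(b) If $\kappa=\aleph_2$, then the ground model satisfies CH, and 4.2 applies. Non-free Whitehead groups of cardinality $\aleph_1$ exist by 4.1 and the paragraph following it. $\square_{0.4}$

*Proof of 0.5.* Clearly (b) implies (a). By 0.3 and 1.3(4), (a) implies (c). Given (c), force CH and then add $\aleph_2$ Cohen reals. By 1.3(4) and 4.2, $B$ is free in the resulting model. $\square_{0.5}$

## §5 Complements

An obstruction of dimension three or more does not prevent a group from being Whitehead. It does prevent freeness once the continuum is large enough.

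**5.1 Claim.** *If $d(B)=n<\infty$ and $\mathfrak c\ge\aleph_n$, then $B$ is not free.*

*Proof.* We may assume $n\ge1$. Suppose the group $G$ of 2.2 has a basis $X$. For each face, choose a countable subset of $X$ whose span contains the face. Then choose countably many cells $\bar x'$ such that the sum of the groups $G_{\bar x'}$ contains this span. For finite $w\subseteq2^\omega$, let $f(w)$ be the countable set of coordinates of the cells chosen for faces whose $n-1$ coordinates lie in $w$.

Kuratowski's theorem [Ku] says that for a map $f$ from the finite to the countable subsets of a set of cardinality $\geq\aleph_n$, there is an $n$-element set $w$ with $x\notin f(w\setminus\{x\})$ for all $x\in w$. Let $\bar x$ list such a set. Then $\bar x$ is not among the cells chosen for any of its own faces.

Let $X_0$ be the union of the subsets of $X$ chosen for these faces. By $(\oplus)$, $G_{\bar x}\cap\langle X_0\rangle=F_{\bar x}$. So the non-free group $L_{\bar x}$ embeds in the free group $G/\langle X_0\rangle$, a contradiction. $\square_{5.1}$

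The next groups follow the pattern of [Sh:771, §5].

**5.2 Example.** Let $n\ge1$. For $\bar x\in(2^\omega)^n$, $i<n$ and $k<\omega$, let $u(\bar x,i,k)$ be a symbol indexed by $i$, $x_i\restriction k$ and $\langle x_j:j\ne i\rangle$. Let $D_n$ be generated by these symbols and by symbols $a(\bar x,k)$, subject to
$$2a(\bar x,k+1)=a(\bar x,k)+\sum_{i<n}u(\bar x,i,k).$$
It is a Borel subgroup of the rational vector space whose basis consists of the $u$'s and the $a(\bar x,0)$'s. *We have $d(D_n)=n$.*

*Proof.* Let $\bar c$ be $\mathbb C^m$-generic. Call an index *old* if it belongs to one of the $m$ models defining the faces, and *new* otherwise. A presentation of $Q(V,\bar c)$ is obtained by setting the generators with old indices equal to $0$.

If $m=n$, then $\bar x=\bar c$ is new and all its $u$'s are old. So $a(\bar c,0)$ is nonzero and infinitely divisible by $2$ in the quotient. This is an $n$-obstruction.

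Let $m<n$. Any two of the tuples $\langle x_j:j\ne i\rangle$ together determine $\bar x$. So for each new $\bar x$ there is $i$ such that all $u(\bar x,i,k)$ are new. Also, two distinct cells share only finitely many $u$'s.

Now adjoin the generators of countably many new cells, one cell at a time. In the quotient at each step, all but finitely many relations can be used to eliminate generators $u(\bar x,i,k)$ which have not occurred before. An initial segment of the relations remains, and it eliminates the corresponding $a(\bar x,k)$. So each successive quotient is free. Every countable subgroup of $Q(V,\bar c)$ lies in the union of such a chain, and is therefore free. $\square_{5.2}$

Thus $D_1$ is never Whitehead, and $D_2$ is Whitehead exactly when CH holds. For $n\ge3$, $D_n$ is a non-free Whitehead group in the model of 0.4 whenever $\kappa\ge\aleph_n$. This recovers the consistency result of [Sh:771].

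The proof of 3.5 uses productivity of the chain condition, and $\mathrm{MA}_{\rm pr}$ is strictly weaker than MA (see [Pe]). The following is not settled here.

**5.3 Question.** Can $\mathrm{MA}_{\rm pr}$ be replaced by full Martin's axiom in 0.4?
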